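\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Dperf}{\mathrm{D}_{\mathrm{perf}}}
\newcommand{\Knum}{\mathrm{K}_{\mathrm{num}}}
\newcommand{\Xt}{\tilde{\mathbf{X}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Eq}{Eq}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
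\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title[Stability conditions on arbitrary crepant resolutions]{Stability conditions on arbitrary crepant resolutions of quotients of product varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every crepant resolution, projective or not, of the quotients of product varieties studied by Cynk--Hulek and Perry--Shah is derived equivalent to the quotient stack. This is the full Bondal--Orlov conjecture for these varieties. For quotients by arbitrary finite abelian groups, we prove the same for all resolutions which are locally projective over the quotient. As a consequence, we obtain stability conditions on nonprojective strict Calabi--Yau varieties of every dimension at least $3$.
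\end{abstract}

\maketitle

\section{Introduction}

Stability conditions in the sense of Bridgeland \cite{bridgeland} are now known to exist on every smooth complex projective variety, by a theorem of Li \cite{li}. They can be chosen to be geometric, to have proper moduli spaces \cite{families}, and to satisfy the support property on the whole numerical Grothendieck group \cite{cheng-support}. Li's construction restricts a stability condition from projective space, so it depends on projectivity in an essential way.

An earlier construction, due to Perry and Shah \cite{PS}, uses the derived McKay correspondence. It descends a stability condition from a variety to a quotient stack, and then transports it to a crepant resolution of the quotient. Bondal and Orlov \cite{BO} conjectured that any two crepant resolutions of a Gorenstein variety are derived equivalent, so this method should reach every crepant resolution. These are often nonprojective, and then the minimal model program and variation of GIT no longer supply the required equivalence.

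In this paper we prove the conjecture in full for the quotients considered in \cite{PS}, and we extend both main theorems of that paper to all of their crepant resolutions.

Let $X$ be a smooth complex variety with a faithful action of a finite group $G$. We assume throughout that each stabilizer $G_x$ acts on $T_xX$ with determinant $1$. A \emph{crepant resolution} of $X/G$ is a proper birational morphism $Y \to X/G$ from a smooth algebraic space, all of whose exceptional divisors have discrepancy $0$. The main example is
\begin{equation}\label{eq-product}
X = X_1 \times \cdots \times X_n, \qquad G = G_n = \{ (a_1, \dots, a_n) \in (\bZ/2)^n \mid \textstyle\sum a_i = 0 \},
\end{equation}
where each $X_i$ has an involution with divisorial fixed locus. In this case there is a particular crepant resolution $\Xt(X_1, \dots, X_n)$, built one factor at a time following Cynk and Hulek \cite{CH}, and \cite[Theorem 1.1]{PS} identifies its derived category with that of $[X/G]$. Our first result treats all crepant resolutions by a single formula.

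\begin{theorem}\label{theorem-involutions}
Assume that every stabilizer $G_x$ is an elementary abelian $2$-group, as is the case in \eqref{eq-product}. Let $Y \to X/G$ be any crepant resolution. Let $Z$ be the normalization of $Y$ in the function field of $X$, with its morphisms $p \colon Z \to X$ and $q \colon Z \to Y$. Then $q$ is flat, and
\[
\Phi = p_* q^* \colon \Db(Y) \to \Db([X/G])
\]
is an equivalence. In particular, any two crepant resolutions of $X/G$ are derived equivalent.
\end{theorem}

Locally over $X/G$, the resolution is given by a triangulation of a simplex. We show that $q_*\cO_Z$ is a tilting bundle whatever the triangulation is. The point is that the vertices of the triangulation have coordinates in $\frac12\bZ$. This forces each simplicial complex which computes a higher Ext group to be homotopy equivalent to a star-shaped set.

For stabilizers of exponent $3$ the same functor can fail to be an equivalence (Remark~\ref{remark-three}). A different argument handles all abelian groups, under a hypothesis which is only local on $X/G$.

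\begin{theorem}\label{theorem-abelian}
Assume that $X$ is quasi-projective and $G$ is abelian. Let $Y \to X/G$ be a crepant resolution which is projective over each member of an open cover of $X/G$. Then $\Db(Y) \simeq \Db([X/G])$.
\end{theorem}

Here variation of GIT gives equivalences locally over $X/G$. They depend on the choice of a sequence of wall crossings, and need not agree on overlaps. We show that the sequences can be corrected one stratum at a time until they glue.

These equivalences have the following consequence.

\begin{theorem}\label{theorem-stability}
Assume that $X$ is projective, and let $Y$ be as in Theorem~\ref{theorem-involutions} or~\ref{theorem-abelian}.
\begin{enumerate}
\item\label{stab-induced} Every $G$-invariant stability condition $\sigma$ on $X$ induces a stability condition $\tilde\sigma$ on $Y$. If $\sigma$ is numerical, then so is $\tilde\sigma$.
\item\label{stab-full} There exists $\sigma$ such that $\tilde\sigma$ satisfies the support property with respect to $\Knum(Y)$.
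\item\label{stab-points} In the situation of Theorem~\ref{theorem-involutions}, one can arrange in \eqref{stab-full} that all skyscraper sheaves on $Y$ are $\tilde\sigma$-semistable of phase $1$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.2]{PS} the resolution is the iterated one and all factors but one are curves. Semistability of points is proved there when the Albanese morphism is finite.

\begin{remark}
One cannot replace ``semistable'' by ``stable'' in \eqref{stab-points}. The nonprojective varieties in the next example carry no numerical stability condition for which all skyscraper sheaves are stable of the same phase (Proposition~\ref{proposition-not-geometric}).
\end{remark}

\begin{example}[Products of elliptic curves]\label{example-elliptic}
Take the $X_i$ in \eqref{eq-product} to be elliptic curves with the involution $-1$. Every crepant resolution is then a strict Calabi--Yau $n$-fold. For $n \geq 3$ some of them are nonprojective, and for $n \geq 6$ some are not even locally projective over $X/G$; see \S\ref{section-examples}. Theorems~\ref{theorem-involutions} and~\ref{theorem-stability} apply to all of them.
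\end{example}

\begin{example}[Automorphisms of higher order]
Replace $\bZ/2$ in \eqref{eq-product} by $\bZ/d$ for $d = 3$, $4$, or $6$, acting on copies of an elliptic curve by automorphisms fixing the origin, as in \cite{CH, burek}. Theorem~\ref{theorem-abelian} gives the equivalence anticipated in \cite[Remark 1.6]{PS}, for every locally projective crepant resolution.
\end{example}

\begin{remark}
The conjecture predicts that local projectivity is unnecessary in Theorem~\ref{theorem-abelian}. We can neither prove nor disprove this. The hypothesis is used to join the local triangulations to the trivial one by flips, and flip graphs can be disconnected \cite{santos}. We prove nothing about nonabelian stabilizers.
\end{remark}

\subsection*{Related work}
For $n = 2$ in \eqref{eq-product}, the functor $\Phi$ is that of Krug, Ploog, and Sosna \cite{KPS}. Stability conditions on Cynk--Hulek varieties were also constructed by Cheng \cite{cheng-CY}. Kawamata \cite{kawamata-log, kawamata-toric} established the equivalences for toroidal wall crossings and for projective crepant resolutions of linear abelian quotients. When $Y$ is projective over $X/G$, Theorem~\ref{theorem-abelian} involves no gluing, and we claim no novelty for that case. For linear abelian actions, $q_*\cO_Z$ is the canonical family of $G$-constellations studied by Logvinenko \cite{logvinenko-families}. He also proved the derived McKay correspondence for an example of a nonprojective resolution in dimension $3$ \cite{logvinenko-mckay}.

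\subsection*{Organization of the paper}
Section~\ref{section-resolutions} describes the local structure of crepant resolutions and constructs nonprojective ones. Theorems~\ref{theorem-involutions} and~\ref{theorem-abelian} are proved in \S\ref{section-BO}, and Theorem~\ref{theorem-stability} in \S\ref{section-stability}.

\subsection*{Conventions}
The ground field is $\bC$, and functors between derived categories are derived. We write $S = X/G$, and a subscript $U$ denotes base change to $U$. For descent arguments we view $\Dperf(-)$ as a stable $\infty$-category. It agrees with $\Db(-)$ for the smooth spaces and stacks below.

\section{Crepant resolutions}\label{section-resolutions}

In this section we show that crepant resolutions of abelian quotient singularities are locally toric, and we justify the claims of Example~\ref{example-elliptic}.

\subsection{Local structure}
Let $K \subset \mathrm{SL}_n$ be a finite diagonal group. Let $M \subset \bZ^n$ be the lattice of invariant Laurent monomials $x^m$, and let $N \supset \bZ^n$ be its dual, so that $N/\bZ^n \cong K$. Put
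\[
\Delta = \conv(e_1, \dots, e_n), \qquad A = \Delta \cap N.
\]
The toric divisor over $\bA^n/K$ given by a primitive vector $a \in N$ has discrepancy $\sum a_i - 1 \geq 0$. Hence divisors exceptional over a toric resolution have positive discrepancy, and the exceptional divisors of discrepancy $0$ correspond to the points of $A$ other than the $e_i$. A triangulation $T$ of $\Delta$ with vertices in $A$ defines a toric variety $Y_T$, proper and crepant over $\bA^n/K$. It is smooth if and only if $T$ is unimodular.

Let $s \in S$ be the image of a point with abelian stabilizer $K$. By Luna's slice theorem, $s$ has an affine \'etale neighborhood $U \to S$ with an \'etale map $U \to \bA^n/K$, taking $s$ to the origin, such that $[X/G]_U \cong [\bA^n/K]_U$. We call $U$ a \emph{chart} at $s$. The next statement is familiar for projective resolutions; we include a proof because we need the general case.

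\begin{proposition}\label{proposition-toric}
Let $Y \to S$ be a crepant resolution. For a sufficiently small chart $U$ at $s$, there is a unimodular triangulation $T$ such that $Y_U \cong (Y_T)_U$ over $U$.
\end{proposition}

\begin{proof}
It suffices to work over the henselization $B$ of $U$ at $s$. For $a \in A$ let $D_a \subset Y_B$ be the corresponding prime divisor, taken to be empty if it does not appear on $Y_B$. The $D_a$ include all exceptional divisors, so $\mathrm{div}(x^m) = \sum \langle m, a \rangle D_a$ for $m \in M$. By crepancy, the form $\Omega = d\log x_1 \wedge \cdots \wedge d\log x_n$ has divisor $-\sum D_a$.

Let $y$ be a closed point over $s$. Let $\tau_y = \{ a \mid y \in D_a \}$, and let $z_a$ be local equations of these divisors. Let $r$ be the dimension of the span of $\tau_y$, and choose a basis $m_1, \dots, m_n$ of $M$ with $m_{r+1}, \dots, m_n$ orthogonal to $\tau_y$. Near $y$, the function $x^{m_i}$ is a unit times $\prod z_a^{\langle m_i, a \rangle}$. Up to a constant, $\Omega$ equals $\bigwedge d\log x^{m_i}$, so it is a sum of terms each of which is a regular form times at most $r$ of the forms $d\log z_a$. But $(\prod z_a)\, \Omega$ does not vanish at $y$. It follows that $\tau_y$ has exactly $r$ elements, and that the $dz_a$ together with $dx^{m_{r+1}}, \dots, dx^{m_n}$ form a basis of the cotangent space at $y$.

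Let $V_y$ be the affine toric variety of the cone spanned by $\tau_y$. Its coordinate monomials are regular at $y$, so they define a birational morphism from a neighborhood of $y$ to $(V_y)_B$. By the previous paragraph $y$ is isolated in its fiber. By Zariski's main theorem, the morphism is an open immersion near $y$.

Let $T$ consist of the simplices $\conv(\tau)$, for all $y$ and all $\tau \subset \tau_y$. A rational point $u \in \Delta$ defines a toric valuation over $B$, which has a unique center on $Y_B$ by properness. If $u$ is in the relative interior of $\conv(\tau) \in T$, the open immersion above shows that this center lies in $D_a$ exactly when $a \in \tau$. So the simplices of $T$ have disjoint relative interiors. If $u$ is in the interior of $\Delta$, its center lies over $s$. For a closed point $y$ of this center, the valuation is nonnegative on the monomials of $V_y$, so $u \in \conv(\tau_y)$. Thus $T$ is a triangulation of $\Delta$.

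The local morphisms glue to a proper birational morphism $Y_B \to (Y_T)_B$. It is locally an open immersion, hence an isomorphism. Since $Y$ is smooth, $T$ is unimodular.
\end{proof}

\subsection{Nonprojective examples}\label{section-examples}
By \cite[Proposition 2.3]{PS}, the resolution $\Xt(X_1, \dots, X_n)$ exists for arbitrary smooth varieties $X_i$ as in \eqref{eq-product}, and its residual involution again has divisorial fixed locus.

\begin{construction}\label{construction-cube}
Let $n = 3$, and suppose that the $X_i$ are projective and their fixed divisors are disconnected. Choose distinct components $P_0, P_1 \subset X_1$ and $Q_0, Q_1 \subset X_2$ and $R_0, R_1 \subset X_3$.

Along a product of three fixed components, the transverse configuration $A$ consists of the vertices of a triangle and the midpoints $v_{ij} = (e_i + e_j)/2$. Let $T_i$ be the unimodular triangulation in which $e_i$ is joined to the opposite midpoint. The iterated resolution in which $X_i$ is taken last has type $T_i$ along every such product. Away from these products, which are disjoint, all iterated resolutions agree. So we can glue a crepant resolution $Y$ which has type $T_1$ along $P_\alpha \times Q_\beta \times R_\gamma$ when $\alpha + \beta + \gamma$ is odd, and type $T_2$ along all other products. It is a smooth complete variety whose residual involution has divisorial fixed locus.
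\end{construction}

\begin{lemma}\label{lemma-cycle}
Some nonempty sum of smooth rational curves on $Y$ is numerically trivial.
\end{lemma}

\begin{proof}
Let $D = -\sum \omega_E E$ be a combination of exceptional divisors. Write $\omega_{12}^{\alpha\beta}$ for the coefficient of the divisor over $P_\alpha \times Q_\beta \times X_3$, and define $\omega_{13}^{\alpha\gamma}$ and $\omega_{23}^{\beta\gamma}$ similarly. Put
\[
c_{\alpha\beta\gamma} = \omega_{12}^{\alpha\beta} + \omega_{13}^{\alpha\gamma} - \omega_{23}^{\beta\gamma}.
\]
If $\alpha + \beta + \gamma$ is odd, the relation $e_1 + v_{23} = v_{12} + v_{13}$ shows that the curve of the edge $e_1v_{23}$ has $D$-degree $-c_{\alpha\beta\gamma}$. If $\alpha + \beta + \gamma$ is even, the curve of the edge $e_2v_{13}$ has degree $c_{\alpha\beta\gamma} - 2\omega_{12}^{\alpha\beta}$. In this case we add a general fiber of the divisor over $P_\alpha \times Q_\beta \times X_3$, which has degree $2\omega_{12}^{\alpha\beta}$. The sum of these curves has degree $\sum (-1)^{\alpha+\beta+\gamma} c_{\alpha\beta\gamma} = 0$. It is contracted in $S$, which is $\bQ$-factorial, so it is numerically trivial.
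\end{proof}

Now let $E_1, \dots, E_n$ be elliptic curves. If $Y$ is built from $E_1, E_2, E_3$, then $\Xt(Y, E_4, \dots, E_n)$ is a crepant resolution of $(E_1 \times \cdots \times E_n)/G_n$. It contains $Y$ as a general fiber of its map to $(\bP^1)^{n-3}$, so it contains the cycle of Lemma~\ref{lemma-cycle} and is not projective.

For $n \geq 6$, build $Y$ instead from the Kummer surfaces $\Xt(E_{2i-1}, E_{2i})$, $i = 1,2,3$. On each of them, use the two fixed curves which meet the exceptional curve over the origin. Then $Y$ is a crepant resolution of $(E_1 \times \cdots \times E_6)/G_6$, and the cycle can be chosen over any given neighborhood of the origin. Hence $Y$ and $\Xt(Y, E_7, \dots, E_n)$ are not locally projective over the respective quotients.

\section{The Bondal--Orlov conjecture}\label{section-BO}

We first prove a vanishing theorem and deduce Theorem~\ref{theorem-involutions}. We then set up the wall crossings needed for Theorem~\ref{theorem-abelian} and glue them.

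\subsection{A vanishing theorem}
For a set $I$ of vertices of a triangulation $T$, let $T_I$ be the union of the simplices all of whose vertices lie in $I$.

\begin{lemma}\label{lemma-contractible}
Let $T$ be a triangulation of $\Delta$, and let $\ell$ be an affine function on $\Delta$ which takes a negative value. Suppose that $I$ contains every vertex with $\ell < 0$ and no vertex with $\ell > 0$. Then $T_I$ is contractible.
\end{lemma}

\begin{proof}
The set $Q = T_I \cup \{ \ell < 0 \}$ lies in $\{ \ell \leq 0 \}$, so it is star-shaped about any point with $\ell < 0$. We show that it deformation retracts onto $T_I$.

A point $u \in Q$ has a nonzero barycentric coordinate at some vertex in $I$. So $u = (1-t)u' + tu''$ with $0 \leq t < 1$, where $u' \in T_I$ and $u''$ is a convex combination of vertices outside $I$. The point $u'$ depends continuously on $u$. If $u \notin T_I$, then $\ell(u) < 0 \leq \ell(u'')$, so $\ell(u') < 0$. Thus the segment from $u$ to $u'$ stays in $Q$.
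\end{proof}

Let $T$ be a unimodular triangulation. The normalization $q \colon Z \to Y_T$ of $Y_T$ in the function field of $\bA^n$ is the toric variety with the same fan and with lattice $\bZ^n$ in place of $N$. Therefore
\[
q_*\cO_Z = \bigoplus_{\chi \in \bZ^n/M} L_\chi ,
\]
where on the affine open set of a simplex $\tau$, the sheaf $L_\chi$ is spanned by the $x^m$ with $m \in \chi$ and $\langle m, a \rangle \geq 0$ for all vertices $a$ of $\tau$. Each $L_\chi$ is reflexive of rank one, hence a line bundle, so $q$ is flat. Let $\bC[x]_\chi$ be the span of the monomials in $\bC[x_1, \dots, x_n]$ of class $\chi$.

\begin{proposition}\label{proposition-vanishing}
Assume that $K$ is an elementary abelian $2$-group. Then for every unimodular triangulation $T$ and all $\chi, \psi \in \bZ^n/M$,
\[
\Hom(L_\chi, L_\psi) = \bC[x]_{\psi - \chi}, \qquad \Ext^i(L_\chi, L_\psi) = 0 \quad \text{for } i > 0.
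\]
\end{proposition}

\begin{proof}
For $a \in A$, let $c_a \in [0,1)$ be the fractional part of $\langle \chi, a \rangle$. This is the valuation along $D_a$ of a local generator of $L_\chi$. For $m \in \psi - \chi$, multiplication by $x^m$ is a rational map $L_\chi \to L_\psi$. It has a pole along $D_a$ exactly when $a$ lies in
\begin{equation}\label{eq-I}
I = \{ a \in A \mid \langle m, a \rangle + c_a < 0 \}.
\end{equation}
By the formula for the cohomology of a toric line bundle \cite[Theorem 9.1.3]{CLS}, which holds for any fan, the part of $\Ext^i(L_\chi, L_\psi)$ of weight $m$ is the reduced cohomology $\tilde{H}^{i-1}(T_I, \bC)$.

If all $m_j \geq 0$, then $I$ is empty, and the only contribution is $x^m$ in degree $0$.

Otherwise, the affine function $\ell(a) = \langle m, a \rangle + \frac12$ is negative at some $e_j$. By the assumption on $K$ we have $N \subset \frac12 \bZ^n$, so $\langle m, a \rangle \in \frac12\bZ$ for $a \in A$. If $\ell(a) < 0$, then $\langle m, a \rangle \leq -1$, and $a \in I$. If $\ell(a) > 0$, then $\langle m, a \rangle \geq 0$, and $a \notin I$. By Lemma~\ref{lemma-contractible}, the weight $m$ contributes nothing.
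\end{proof}

\subsection{Proof of Theorem~\ref{theorem-involutions}}
Here $q^*E$ carries its natural $G$-equivariant structure. The formation of $Z$ and of $\Phi$ commutes with \'etale base change on $S$, and perfect complexes satisfy \'etale descent. By Proposition~\ref{proposition-toric}, we may therefore assume that $Y = (Y_T)_U$, $X = (\bA^n)_U$, and $G = K$, where $U$ is affine and \'etale over $\bA^n/K$. In particular, $q$ is flat.

Let $\Lambda = \cO(X) \rtimes K$. This algebra has finite global dimension, and $\Db([X/K]) = \Db(\Lambda)$. It acts on the vector bundle $\cT = q_*\cO_Z$, and $\Phi(E) = \mathrm{R}\Gamma(Y, \cT \otimes E)$. The left adjoint of $\Phi$ is $\Psi = \cT^\vee \otimes_\Lambda (-)$. Since $\bC[x] \rtimes K = \bigoplus_{\chi, \psi} \bC[x]_{\psi - \chi}$, Proposition~\ref{proposition-vanishing} and flat base change show that $\Lambda \to \mathrm{R}\!\End(\cT)$ is an isomorphism. Hence the unit $\mathrm{id} \to \Phi\Psi$ is an isomorphism.

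It remains to see that $\Phi$ kills no nonzero object. We use the triviality of $\omega_Y$, as in \cite{BKR}. For a closed point $y \in Y$, complete the counit to a triangle
\[
\Psi\Phi(\cO_y) \to \cO_y \to C \to \Psi\Phi(\cO_y)[1].
\]
Then $\Phi(C) = 0$. All terms are supported on one fiber of the proper morphism $Y \to U$, so Serre duality gives
\[
\Hom(C, \Psi\Phi(\cO_y)[1]) = \Hom(\Psi\Phi(\cO_y), C[n-1])^\vee = 0.
\]
The triangle therefore splits. Since $\cO_y$ is indecomposable and $\Phi(\cO_y) \neq 0$, we get $\cO_y \cong \Psi\Phi(\cO_y)$. Now if $\Phi(E) = 0$, then $\Hom(\cO_y, E[i]) = 0$ for all $y$ and $i$, so $E = 0$. \qed

\begin{remark}\label{remark-three}
Let $K \cong (\bZ/3)^2$ be the group of diagonal matrices in $\mathrm{SL}_3$ of order dividing $3$. Choose a unimodular $T$ in which the neighbors of $\frac13(1,1,1)$ are $\frac13(2,1,0)$, $\frac13(0,2,1)$, and $\frac13(1,0,2)$. Let $\chi$ be the class of $(1,0,2)$ and let $m = (-1,0,0)$. The set \eqref{eq-I} contains $e_1$ and $\frac13(1,1,1)$, but none of the three neighbors. So $T_I$ is disconnected, $\Ext^1(\cT, \cT) \neq 0$, and $p_*q^*$ is not an equivalence.
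\end{remark}

\subsection{Wall crossing}
For the rest of this section, $X$ is quasi-projective and $G$ is abelian. We need a global form of Cox's construction.

Let $J$ be the finite set of exceptional divisors over $S$ of discrepancy $0$. The valuation $v_j$ of $j \in J$ extends, with values in $\bQ$, to semi-invariant rational functions on $X$. Its class modulo $\bZ$ depends only on the character $\chi \in G^\vee$ of the function, and we denote it by $v_j(\chi)$. Put
\[
\Gamma = \{ (\chi, \nu) \in G^\vee \times \bQ^J \mid \nu_j \equiv v_j(\chi) \bmod \bZ \text{ for all } j \}.
\]
Let $\cR_{\chi, \nu}$ be the sheaf on $S$ of regular functions $f$ on $X$ of character $\chi$ such that $v_j(f) \geq \nu_j$ along the center of each $j$. Then $\cR = \bigoplus \cR_{\chi,\nu}\, t^\nu$ is a $\Gamma$-graded $\cO_S$-algebra. Let $H$ be the diagonalizable group with character group $\Gamma$, and set $\cW = [\Spec_S(\cR)/H]$. For $s \in S$, let $J_s \subset J$ consist of the divisors whose center contains $s$.

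\begin{lemma}\label{lemma-cox}
In a small chart $U$ at $s$, we have $J_s = A \smallsetminus \{e_1, \dots, e_n\}$ and $\cW_U \cong [\bA^A/H_A]_U$, where $H_A$ has character group $\bZ^A/M$.
\end{lemma}

\begin{proof}
Discrepancies are unchanged by \'etale maps, so $A \smallsetminus \{e_i\}$ surjects onto $J_s$. Distinct points of this set give distinct elements of $K$. Since $G^\vee \to K^\vee$ is surjective, they give distinct functions $v_j \colon G^\vee \to \bQ/\bZ$. This proves the first claim.

Let $\Gamma'$ and $\cR'$ be defined in the same way for the action of $K$ on $\bA^n$. The algebra $\cR'$ is spanned by the $x^m t^\nu$ with all $m_i \geq 0$ and $\langle m, a \rangle - \nu_a \in \bZ_{\geq 0}$ for $a \in J_s$. So it is the polynomial ring on the elements $x_i \prod_a t_a^{a_i}$ and $t_a^{-1}$, and $\Gamma' = \bZ^A/M$. Shrink $U$ so that it misses the centers of all $j \notin J_s$. Then each graded piece of $\cR_U$ is the piece of $\cR'_U$ whose degree is given by the surjection $\Gamma \to \Gamma'$. This says that $\Spec(\cR_U) = H \times^{H_A} \Spec(\cR'_U)$.
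\end{proof}

For $\omega \in \bQ^J = \Gamma_\bQ$, let $\cW(\omega) \subset \cW$ be the semistable locus relative to $S$. By Lemma~\ref{lemma-cox}, it is described near $s$ by toric GIT \cite[Chapters 14--15]{CLS}. It depends only on the position of $\omega$ in the secondary fan of $A$, which is a complete fan in $\bR^{J_s}$. The chambers of this fan correspond to the regular triangulations of $\Delta$ with vertices in $A$. In the chamber of $T$, the stack $\cW(\omega)$ is locally the toric Deligne--Mumford stack of $T$. If all $\omega_j < 0$, we get the trivial triangulation $T_0$, and $\cW(\omega) = [X/G]$. Two chambers which share a wall differ by the flip of a circuit, that is, of a minimal affinely dependent subset of $A$.

Stratify $S$ by the images of the connected components of the loci $\{ x \mid G_x = K \}$. The set $J_s$ and its secondary fan are constant along each stratum $\Sigma$. Let $U_\Sigma \subset S$ be the union of the strata whose closure contains $\Sigma$; this is an open set. Choose a chart at a point of $\Sigma$. For a face $F$ of $\Delta$, possibly empty, let $\Sigma_F$ be the stratum of the nearby points at which $x_i = 0$ exactly when $e_i \in F$. These are all the strata in $U_\Sigma$. The configuration of $\Sigma_F$ is $(A \cap F) \cup \{e_1, \dots, e_n\}$. Hence a regular triangulation $T$ for $\Sigma$ determines one for each $\Sigma_F$, namely
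\[
\rho_F(T) = \text{the join of } T|_F \text{ with the face opposite to } F.
\]
So $T$ determines an open substack $\cW_T \subset \cW_{U_\Sigma}$, whose restriction to $U_{\Sigma_F}$ is $\cW_{\rho_F(T)}$.

Suppose that $T$ and $T'$ share a wall, and let $\omega$ be a general point of the wall. The wall determines a hyperplane in $\bR^J$, cut out by a primitive cocharacter $\lambda$ of $H$. We fix the sign of $\lambda$ once and for all for each hyperplane. Over $U_\Sigma$, the stacks $\cW_T$ and $\cW_{T'}$ are the complements in $\cW(\omega)$ of the attracting and repelling loci of $\lambda$. The weights of $\lambda$ on the normal bundle of its fixed locus are the coefficients of the affine dependence of the circuit, so they sum to zero. Let $\eta$ be the sum of the positive ones.

In this situation the window theorem \cite[Theorem 2.10 and \S4]{HL}, \cite{BFK} says the following. The subcategory of $\Dperf(\cW(\omega)_{U_\Sigma})$ of complexes whose restriction to the fixed locus has $\lambda$-weights in $[0, \eta)$ maps by restriction equivalently onto both $\Dperf(\cW_T)$ and $\Dperf(\cW_{T'})$. We obtain a $U_\Sigma$-linear equivalence
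\begin{equation}\label{eq-window}
\Dperf(\cW_T) \simeq \Dperf(\cW_{T'}).
\end{equation}
The window condition is local on $S$. So over $U_{\Sigma_F}$, the equivalence \eqref{eq-window} is the one attached to $\rho_F(T)$ and $\rho_F(T')$ if the circuit lies in $F$, and is the identity otherwise.

\subsection{Gluing}
Two lemmas allow us to glue these equivalences. The first removes all questions of higher coherence. For an open set $U \subset S$, let $U^\circ$ be its smooth locus. Let $\mathcal{Y}$ and $\mathcal{Y}'$ be any two of $[X/G]$, $Y$, and the $\cW_T$, defined over $U$. Write $\Eq_U(\mathcal{Y}, \mathcal{Y}')$ for the space of $U$-linear equivalences $\Dperf(\mathcal{Y}_U) \simeq \Dperf(\mathcal{Y}'_U)$ equipped with an isomorphism to the identity over $U^\circ$.

\begin{lemma}\label{lemma-sheaf}
The assignment $U \mapsto \Eq_U(\mathcal{Y}, \mathcal{Y}')$ is a Zariski sheaf of sets.
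\end{lemma}

\begin{proof}
By \cite[Theorem 1.2]{BFN}, $U$-linear functors are given by kernels on the derived fiber product over $U$. Kernels satisfy descent, and being an equivalence is a local condition, so we have a sheaf of spaces.

The natural automorphisms of an equivalence are those of the kernel $\delta_*\cO$ of the identity, where $\delta$ is the diagonal of $\mathcal{Y}_U$ over $U$. Since $\delta$ is affine, this kernel lies in the heart of the standard t-structure, so it has no negative self-extensions. The same holds over $U^\circ$. The kernel is torsion free over $U$, so an automorphism which is trivial over $U^\circ$ is trivial. Hence $\Eq_U(\mathcal{Y}, \mathcal{Y}')$ is discrete.
\end{proof}

Let $\Pi_\Sigma$ be the free groupoid on the graph whose vertices are the chambers of the secondary fan of $\Sigma$ and whose edges are the walls. It is connected. The map $\rho_F$ extends to an endofunctor of $\Pi_\Sigma$: a flip goes to the flip of the same circuit if the circuit lies in $F$, and to an identity morphism otherwise. The image of $\rho_F$ is $\Pi_{\Sigma_F}$, and
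\[
\rho_F \rho_{F'} = \rho_{F \cap F'}, \qquad \rho_F(T_0) = T_0.
\]
The second lemma is modeled on Moore's proof that simplicial groups are Kan complexes.

\begin{lemma}\label{lemma-filler}
Let $T \in \Pi_\Sigma$, and let $\cF$ be a set of faces of $\Delta$ closed under taking faces. Suppose given morphisms $\gamma_F \colon T_0 \to \rho_F(T)$ for $F \in \cF$, such that $\rho_{F'}(\gamma_F) = \gamma_{F \cap F'}$ for all $F, F' \in \cF$. Then there is a morphism $\gamma \colon T_0 \to T$ with $\rho_F(\gamma) = \gamma_F$ for all $F \in \cF$.
\end{lemma}

\begin{proof}
Start with any $\gamma \colon T_0 \to T$. For $F \in \cF$, consider the loop $\beta = \rho_F(\gamma)^{-1} \circ \gamma_F$ at $T_0$. We have $\rho_F(\beta) = \beta$, so $\rho_F(\gamma \circ \beta) = \gamma_F$. If $\rho_{F'}(\gamma) = \gamma_{F'}$ already holds for some $F' \in \cF$, then
\[
\rho_{F'}(\beta) = \rho_F(\gamma_{F'})^{-1} \circ \rho_{F'}(\gamma_F) = \gamma_{F \cap F'}^{-1} \circ \gamma_{F \cap F'} = \mathrm{id}.
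\]
So replacing $\gamma$ by $\gamma \circ \beta$ achieves the condition for $F$ and preserves those achieved earlier. Do this for each $F \in \cF$ in turn.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem-abelian}}
Let $s$ be a point of a stratum $\Sigma$, and let $T$ be the triangulation of Proposition~\ref{proposition-toric}. Since $S$ is $\bQ$-factorial and $Y$ is projective near $s$, there is a $\bQ$-divisor $-\sum \omega_j E_j$, supported on the exceptional divisors, which is relatively ample near $s$. This means that $T$ is regular and $\omega$ lies in its chamber. Thus $Y = \cW(\omega)$ over a neighborhood of $s$. It follows that the chamber is locally constant, hence constant, along $\Sigma$; call it $T_\Sigma$. Each $\Sigma_F$ meets the neighborhood, so $T_{\Sigma_F} = \rho_F(T_\Sigma)$. Hence $Y_{U_\Sigma} = \cW_{T_\Sigma}$.

We now choose morphisms $\gamma_\Sigma \colon T_0 \to T_\Sigma$ in $\Pi_\Sigma$ such that
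\begin{equation}\label{eq-compatible}
\rho_F(\gamma_\Sigma) = \gamma_{\Sigma_F} \quad \text{for all faces } F.
\end{equation}
We argue by induction on the codimension of $\Sigma$. For the open stratum, $\Pi_\Sigma$ is trivial. In general, let $\cF$ be the set of faces with $\Sigma_F \neq \Sigma$. For $F \in \cF$, the morphisms $\gamma_F = \gamma_{\Sigma_F}$ have already been chosen. They satisfy the hypothesis of Lemma~\ref{lemma-filler}, by \eqref{eq-compatible} for the strata $\Sigma_F$. The lemma provides $\gamma_\Sigma$. For $F \notin \cF$, the functor $\rho_F$ is the identity and there is nothing to check.

Composing the equivalences \eqref{eq-window} along $\gamma_\Sigma$ gives an element $\Theta_\Sigma \in \Eq_{U_\Sigma}([X/G], Y)$. By \eqref{eq-compatible} and the locality of \eqref{eq-window}, it restricts to $\Theta_{\Sigma'}$ on $U_{\Sigma'}$ for every stratum $\Sigma' \subset U_\Sigma$. The $U_\Sigma$ cover $S$, and the intersection of any two of them is a union of sets $U_{\Sigma'}$. By Lemma~\ref{lemma-sheaf}, the $\Theta_\Sigma$ glue to an equivalence over $S$. \qed

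\section{Stability conditions}\label{section-stability}

In this section $X$ is projective. We recall the results needed to produce stability conditions on $[X/G]$, prove Theorem~\ref{theorem-stability}, and show that its last part is sharp.

\subsection{Invariant stability conditions}
We use the terminology of \cite[\S4.1]{PS}. In particular, a stability condition satisfies the support property with respect to some finite rank lattice, and invariance refers to a $G$-equivariant choice of lattice. We write $Z_\sigma$ for the central charge and $\pi \colon X \to [X/G]$ for the quotient map.

\begin{theorem}[{\cite{polishchuk, MMS}; see \cite[Theorem 4.3]{PS}}]\label{theorem-descent}
Let $\sigma$ be a $G$-invariant stability condition on $X$. There is a stability condition $\sigma^G$ on $[X/G]$ with central charge $Z_\sigma \circ \pi^*$, for which $E$ is semistable of phase $\phi$ if and only if $\pi^*E$ is. It is numerical if $\sigma$ is.
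\end{theorem}

\begin{theorem}[{\cite{li}, \cite[Theorems 1.3 and 6.2]{families}}]\label{theorem-li}
Let $\iota \colon X \to \bP^r$ be a closed immersion. There are numerical stability conditions $\tau$ on $\bP^r$ and $\sigma$ on $X$ with the following properties.
\begin{enumerate}
\item The class map and central charge of $\sigma$ are those of $\tau$ composed with $\iota_*$. An object $E$ is $\sigma$-semistable of phase $\phi$ if and only if $\iota_*E$ is $\tau$-semistable of phase $\phi$.
\item All skyscraper sheaves on $X$ are $\sigma$-stable of phase $1$.
\item\label{mass-hom} For each $F \in \Db(X)$ there is a constant $C_F$ such that $\dim \Hom(F, E) \leq C_F |Z_\sigma(E)|$ for all $\sigma$-semistable $E$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{theorem-stability}}
Let $\tilde\sigma$ be the image of $\sigma^G$ under the equivalence of Theorem~\ref{theorem-involutions} or~\ref{theorem-abelian}. This proves \eqref{stab-induced}.

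For \eqref{stab-full}, apply Theorem~\ref{theorem-li} to a $G$-equivariant embedding. A connected algebraic group of automorphisms fixes every numerical stability condition \cite[Theorem 3.5.1]{polishchuk}. So $\tau$ is fixed by $\mathrm{PGL}_{r+1}$, and $\sigma$ is $G$-invariant.

For the support property we argue as in \cite{cheng-support}. Fix $F \in \Db([X/G])$, and let $E$ range over the $\sigma^G$-semistable objects with phase in $(0,1]$. The space $\Hom(F, E[i])$ is the invariant part of
\[
\Hom(\pi^*F, \pi^*E[i]) = \Hom(\pi^*E, \pi^*F \otimes \omega_X[\dim X - i])^\vee.
\]
Comparing phases on each side shows that this vanishes outside a finite range of $i$ independent of $E$. So Theorem~\ref{theorem-li}\eqref{mass-hom} bounds $|\chi(F,E)|$ by a constant multiple of $|Z_{\sigma^G}(E)|$. The group $\Knum([X/G]) = \Knum(Y)$ has finite rank, because it is a summand of the numerical Grothendieck group of a smooth projective modification of $Y$. Hence finitely many of the functionals $\chi(F,-)$ define a norm on it, and the support property follows.

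For \eqref{stab-points}, the flatness of $q$ gives $\pi^*\Phi(\cO_y) = p_*\cO_{q^{-1}(y)}$. This is a sheaf of finite length, hence an iterated extension of skyscraper sheaves. It is therefore $\sigma$-semistable of phase $1$, and we conclude by Theorem~\ref{theorem-descent}. \qed

\subsection{Skyscraper sheaves}
The following is an elementary case of the positivity found by Bayer and Macr\`i \cite{BM}. We prove it directly, since $Y$ is not projective. By Lemma~\ref{lemma-cycle}, it applies to all the varieties constructed in \S\ref{section-examples}.

\begin{proposition}\label{proposition-not-geometric}
Let $Y$ be a smooth complete variety on which a nonempty sum $\sum C_i$ of smooth curves is numerically trivial. Then there is no numerical stability condition on $Y$ for which all skyscraper sheaves are stable of the same phase.
\end{proposition}

\begin{proof}
Suppose $\sigma$ is one, normalized so that this phase is $1$. Let $\kappa \colon C \to Y$ be the inclusion of a smooth complete curve. Let $E$ be a stable object of phase $\phi$ which is not a shift of a skyscraper sheaf.

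If $\phi \geq 1$, then $\Hom(E, \cO_y[j]) = 0$ for all $y$ and all $j \leq 0$. So $E$ has cohomology only in negative degrees, and $\Hom(E, \cO_C) = 0$.

If $\phi \leq 0$, then $\Hom(\cO_y, \kappa^!E[j]) = 0$ for all $y \in C$ and all $j \leq 1$. Since $\kappa^!E$ is a sum of shifted sheaves on a smooth curve, it has cohomology only in positive degrees. So $\Hom(\cO_C, E) = 0$.

We also have $\Hom(\cO_y[j], \cO_C) = 0$ for $j \geq 0$ and $\Hom(\cO_C, \cO_y[j]) = 0$ for $j < 0$. Thus all Harder--Narasimhan phases of $\cO_C$ lie in $(0,1)$, and $\operatorname{Im} Z_\sigma(\cO_C) > 0$. On the other hand, by Riemann--Roch the class $\sum [\cO_{C_i}]$ is numerically a multiple of $[\cO_y]$, whose central charge is real. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFK} M.~Ballard, D.~Favero, and L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. \textbf{746} (2019).

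\bibitem{BM} A.~Bayer and E.~Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem{BFN} D.~Ben-Zvi, J.~Francis, and D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{BO} A.~Bondal and D.~Orlov, \emph{Derived categories of coherent sheaves}, Proceedings of the ICM, Vol.~II, Beijing, 2002.

\bibitem{bridgeland} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. \textbf{166} (2007).

\bibitem{BKR} T.~Bridgeland, A.~King, and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem{burek} D.~Burek, \emph{Higher-dimensional Calabi--Yau manifolds of Kummer type}, Math. Nachr. \textbf{293} (2020).

\bibitem{cheng-CY} Y.~Cheng, \emph{Bridgeland stability conditions on some higher-dimensional Calabi--Yau manifolds and generalized Kummer varieties}, preprint, 2025.

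\bibitem{cheng-support} Y.~Cheng, \emph{A remark on the full support property}, arXiv:2608.14540.

\bibitem{CLS} D.~Cox, J.~Little, and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{CH} S.~Cynk and K.~Hulek, \emph{Higher-dimensional modular Calabi--Yau manifolds}, Canad. Math. Bull. \textbf{50} (2007).

\bibitem{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem{kawamata-log} Y.~Kawamata, \emph{Log crepant birational maps and derived categories}, J. Math. Sci. Univ. Tokyo \textbf{12} (2005).

\bibitem{kawamata-toric} Y.~Kawamata, \emph{Derived categories of toric varieties III}, Eur. J. Math. \textbf{2} (2016).

\bibitem{KPS} A.~Krug, D.~Ploog, and P.~Sosna, \emph{Derived categories of resolutions of cyclic quotient singularities}, Q. J. Math. \textbf{69} (2018).

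\bibitem{li} C.~Li, \emph{A remark on stability conditions on smooth projective varieties}, arXiv:2601.22994.

\bibitem{families} C.~Li, Zh.~Liu, Zi.~Liu, E.~Macr\`i, A.~Perry, P.~Stellari, and X.~Zhao, \emph{Stability conditions and moduli spaces on projective families}, arXiv:2607.28411.

\bibitem{logvinenko-mckay} T.~Logvinenko, \emph{Derived McKay correspondence via pure-sheaf transforms}, Math. Ann. \textbf{341} (2008).

\bibitem{logvinenko-families} T.~Logvinenko, \emph{Natural $G$-constellation families}, Doc. Math. \textbf{13} (2008).

\bibitem{MMS} E.~Macr\`i, S.~Mehrotra, and P.~Stellari, \emph{Inducing stability conditions}, J. Algebraic Geom. \textbf{18} (2009).

\bibitem{PS} A.~Perry and S.~Shah, \emph{Stability conditions on crepant resolutions of quotients of product varieties}, arXiv preprint, 2024.

\bibitem{polishchuk} A.~Polishchuk, \emph{Constant families of t-structures on derived categories of coherent sheaves}, Mosc. Math. J. \textbf{7} (2007).

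\bibitem{santos} F.~Santos, \emph{A point set whose space of triangulations is disconnected}, J. Amer. Math. Soc. \textbf{13} (2000).

\end{thebibliography}

\end{document}
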